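\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CO{\mathcal{O}}
\def\CN{\mathcal{N}}
\def\CM{\mathcal{M}}
\def\CD{\mathcal{D}}
\def\la{\langle}
\def\ra{\rangle}
\def\db{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Resonances for non-analytic potentials: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For semiclassical Schr\"odinger operators on $\R^n$ with smooth long-range potentials, Martinez, Ramond and Sj\"ostrand defined resonances up to any power of their imaginary part, assuming an isolated cluster of bounded cardinality. We construct a set of resonances with no such assumption. Down to the depth $h^{n+\delta}$, its Blaschke product is unique up to an invertible factor and an error $\CO(|\Im z|^\infty)$. Individual resonances are then determined with a precision governed by a local multiplicity. A one-dimensional example shows that this dependence is optimal, and that uniqueness up to $\CO(|\Im\rho|^\infty)$ fails once the cardinality is unbounded.
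\end{abstract}

\section{Introduction}

In a scattering experiment, a resonance $\rho$ shows up as a Breit--Wigner peak $|\Im\rho|/|\lambda-\rho|^2$ above a slowly varying background. When many peaks overlap, only their sum is observed. Up to a constant factor, this sum is the derivative of the phase of the Blaschke product $\prod(\lambda-\rho)/(\lambda-\bar\rho)$. A Blaschke product of high degree may determine its zeros poorly. For instance, in the unit disc, $w^m$ and $(w^m-\varepsilon)/(1-\varepsilon w^m)$ differ by $\CO(\varepsilon)$, while their zeros are $\varepsilon^{1/m}$ apart. We shall see that this is the behavior of resonances for non-analytic potentials.

The mathematical theory rests on complex scaling \cite{AC,Hu,HS}, which needs analyticity near infinity. Smooth potentials are considered in \cite{GS,CMR}, and the closest work to ours is that of Martinez, Ramond and Sj\"ostrand \cite{MRS}. They approximate $P$, up to $\CO(\mu^\infty)$, by operators $P^\mu$ which are analytic in a sector of angle $\mu$. Their hypothesis $\mathcal P$ concerns a box $J_0-i[0,\lambda_0\tilde\mu]$ within $h^\delta$ of an energy $\lambda_0$, where $\mu^{N_0}\le\tilde\mu\le\mu\le h^\delta$. It requires the resonances of $P^\mu$ in this box to be boundedly many, and to stay away from its vertical sides by roughly $h^{-n/2-\delta}\tilde\mu$. Their Theorem 2.6 then gives a set $\Lambda$ such that
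\begin{quote}
$(\star)$\quad for all $\mu'\le\tilde\mu$, down to a depth of order $h^{2n+2\delta}\mu'$, the resonances of $P^{\mu'}$ are in bijection with the points of $\Lambda$ up to $\CO(\mu'^\infty)$.
\end{quote}
This set is unique up to $\CO(|\Im\rho|^\infty)$. The general case is left open in \cite{MRS}.

Later, Bony, Michel and Ramond \cite{BMR} extended resonance expansions and Breit--Wigner formulas to smooth potentials. They use the resonances of a truncated operator, and do not define those of $P$. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} showed that, for $n\geq2$, resonances of width of order $h$ can be unstable under perturbations of size $o(h)$.

Here we treat the general case. The statement one would like is the theorem of \cite{MRS} with $\mathcal P$ deleted. We prove that it is false, and that it becomes true when it is read as a statement about Blaschke products. This form needs no hypothesis, holds over fixed energy intervals, and contains the result of \cite{MRS}. It also gives a bijection between any two sets of resonances, with an error whose dependence on the multiplicity is optimal.

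Three limitations should be stated. We prove invariance only for $|\Im z|\le h^{n+\delta}$. The exponent $n$ is optimal for our definition, but a finer definition might go deeper when $n\ge2$. The bijection without any hypothesis is obtained in the smaller range $|\Im z|\le h^{2n+\delta}$. Finally, the counterexample is one-dimensional.

The approximating families, and the idea of passing from one scale to the next, come from \cite{MRS}. Our definition is modeled on the local trace and Breit--Wigner formulas of the analytic theory \cite{Sj,BP}, and Lemma \ref{div} uses the $\db$ method familiar from the corona problem. Matching bounds in the hyperbolic metric are known for eigenvalues of matrices \cite{SM}. For fixed $h$, finitely many resonances on the half-line are free parameters \cite{Ko}. Our example has to realize multiple resonances with a single smooth potential as $h\to0$.

The results are stated in Section \ref{main} and illustrated in Section \ref{ex}. Section \ref{prel} contains two lemmas on Blaschke products, and Section \ref{dist} a trace formula which is uniform in $\mu$. The theorems are proved in Sections \ref{pf1}--\ref{pf4}. Estimates on reflectionless potentials are left to the appendix.

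\section{Notations and Main Results}\label{main}

Let $P=-h^2\Delta+V$ on $\R^n$, where $V$ is real and smooth, and $\partial^\alpha V=\CO(\la x\ra^{-\nu-|\alpha|})$ for some $\nu>0$ and all $\alpha$. Fix $\tilde\nu\in(0,\nu)$. An \emph{approximating family} consists of real smooth functions $V^\mu$, for $\mu>0$ small, which extend holomorphically in $r=|x|$ to $\{\Re r\ge1,\ |\Im r|<2\mu\Re r\}$ and satisfy, uniformly,
$$
\partial^\alpha V^\mu=\CO(\la\Re x\ra^{-\tilde\nu-|\alpha|})\ \text{ in this sector},\qquad
\partial^\alpha(V^\mu-V)=\CO(\mu^\infty\la x\ra^{-\tilde\nu-|\alpha|})\ \text{ on }\R^n.
$$
Such families exist \cite[Section 4]{MRS}. The resonances of $P^\mu=-h^2\Delta+V^\mu$ are defined by analytic distortion.

We fix open intervals $I\Subset J\Subset(0,\infty)$ and $\delta>0$, and we take $h$ small. Let $c=\frac1{20}\inf J$, and let $\Gamma_\mu$ be the set of resonances of $P^\mu$ in $J-i[0,2c\mu]$. Finite sets are always counted with multiplicity. We write $\C_-=\{\Im z<0\}$ and
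$$
S_X(z)=\sum_{\rho\in X}\frac1{z-\rho},\qquad B_X(z)=\prod_{\rho\in X}\frac{z-\rho}{z-\bar\rho},\qquad d(z,\rho)=\frac{|z-\rho|}{|z-\bar\rho|}.
$$
Let $H=1+x^2-h^2\Delta$ and $W=H^{-n-1}$, so that $\tr W=\CO(h^{-n})$. We regularize the trace of the resolvent by setting
$$
\sigma(z)=\tr\big[(P-iW-z)^{-1}-(P-z)^{-1}\big],\qquad \Im z>0.
$$

\begin{definition}\label{def}
An $h$-dependent finite set $\Lambda\subset\overline{\C_-}$ is a set of resonances of $P$ over $J$ if $\#\Lambda=\CO(h^{-n})$ and, for all $j\ge0$ and $\varepsilon>0$,
$$
\partial_z^j(\sigma-S_\Lambda)=\CO(h^{-n-\varepsilon})\quad\text{uniformly on }J+i(0,1).
$$
\end{definition}

The imaginary part of this relation is a Breit--Wigner formula with a smooth background. No approximating family enters the definition. If $V$ is analytic in a fixed sector as above, the usual resonances near $\bar J$ form such a set, by Proposition \ref{trace} with $V^\mu=V$ and $\mu$ fixed.

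\begin{thm}\label{exist}
The operator $P$ has a set of resonances over $J$.
\end{thm}

\begin{definition}\label{equiv}
Two finite sets $X,Y\subset\C_-$ are equivalent on $\Omega=I-i(0,\ell]$ if there is a smooth function $u$ on $\Omega$ such that
$$
C^{-1}\le|u|\le C,\qquad \db u=\CO(|\Im z|^\infty),\qquad B_Y=uB_X+\CO(|\Im z|^\infty).
$$
The constants must be uniform in $h$ and in the other parameters on which $X,Y,\ell$ depend.
\end{definition}

\begin{thm}\label{uniq}
Let $\Lambda$ be a set of resonances of $P$ over $J$.
\begin{itemize}
\item[(i)] Any other such set $\Lambda'$ has the same real points in $J$, and $\Lambda\cap\C_-$ and $\Lambda'\cap\C_-$ are equivalent on $I-i(0,h^{n+\delta}]$.
\item[(ii)] Let $K\ge1$. For any approximating family and all $\mu\in(0,h^\delta]$, the sets $\Lambda-i\mu^K$ and $\Gamma_\mu-i\mu^K$ are equivalent on $I-i(0,h^n\mu]$.
\end{itemize}
\end{thm}

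The shift in (ii) accounts for the fact that $V^\mu-V$ can move very narrow resonances by more than their width. The next result says what equivalence means for individual points. It applies to both parts of Theorem \ref{uniq}, since $\#\Gamma_\mu=\CO(h^{-n})$ by Proposition \ref{trace}.

\begin{thm}\label{match}
Let $X,Y$ have $\CO(h^{-n})$ points and be equivalent on $\Omega=I-i(0,\ell]$, with $\ell\le h^\delta$. Let $I_0\Subset I$ and $N\ge1$. The following holds for $h$ small enough.
\begin{itemize}
\item[(i)] If $U\Subset\Omega$ has a piecewise smooth boundary on which $|B_X|\ge|\Im z|^N$, then $X$ and $Y$ have the same number of points in $U$.
\item[(ii)] There is a bijection $b$ from a subset of $X$ onto a subset of $Y$, these subsets containing all the points of $X$ and $Y$ in $I_0-i(0,h^n\ell]$, such that
\begin{equation}\label{bij}
|b(\rho)-\rho|\le\min\Big(\frac{4\kappa}{(1-\kappa)^2},\,h^{-2n}\Big)\min\big(|\Im\rho|,|\Im b(\rho)|\big),\qquad \kappa=|\Im\rho|^{N/m(\rho)}.
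\end{equation}
Here $m(\rho)$ is the number of points of $X\cup Y$ within distance $h^{-2n}|\Im\rho|$ of $\rho$.
\end{itemize}
\end{thm}

Letting $N=N(h)$ grow slowly, we get a single bijection for all $N$. Thus every resonance in $I-i(0,h^{2n+\delta}]$, however narrow, is determined up to $h^{-2n}|\Im\rho|$, and $\ln|\Im\rho|$ is determined up to $\CO(|\ln h|)$. The error is $\CO(|\Im\rho|^\infty)$ wherever $m(\rho)$ is bounded. The dependence on $m(\rho)$ cannot be removed:

\begin{thm}\label{counter}
Let $n=1$. There is a constant $K_0\geq5$ with the following property. Let $K\ge2K_0$, and let $N(h)\le m(h)$ be integers tending to $\infty$ as $h\to0$, with $m=\CO(h^{-\varepsilon})$ for all $\varepsilon>0$. Then there exist $V\in C_0^\infty((-1,1))$ independent of $h$, an approximating family $V^\mu\in C_0^\infty((-1,1))$, and a sequence $h_j\to0$, such that for $h=h_j$ and $j$ large there is a point $\rho=1+\CO(h)$ with $\Im\rho=-h^K$ for which, in the disc $|z-\rho|\le h^{K_0}$:
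\begin{itemize}
\item[(i)] $P$ has exactly $2m$ resonances, all equal to $\rho+\CO(h^\infty)$;
\item[(ii)] for all $\mu\in[h^K,h^\delta]$, $P^\mu$ has exactly $2m$ resonances, and each of them satisfies
$$
d(z,\rho)=|\Im\rho|^{(1+o(1))N/m}.
$$
\end{itemize}
\end{thm}

The constant family $V^\mu=V$ is also approximating here. With $\mu=\tilde\mu=h^{K_0+1}$ and $J_0$ of length $h^{K_0}$ centered at $\Re\rho$, both families satisfy every condition in $\mathcal P$ except the bound on the cardinality. If $N\sim\sqrt m$, their resonances differ by at least $|\Im\rho|^{1+o(1)}$. Hence no set satisfies $(\star)$ for both families, however slowly $m$ grows. If moreover $m\sim\ln^4h$, they differ by at least $(1-o(1))|\Im\rho|$. Since $N(h)$ may grow arbitrarily slowly, the form of $\kappa$ in \eqref{bij} is optimal.

\section{Two examples}\label{ex}

\subsection{Isolated clusters}

In Theorem \ref{match}, suppose that $X=X_1\cup X_2$, where $\#X_1=\CO(1)$ and $|B_{X_2}|\ge1/C$ in some part of $\Omega$. In that part, outside the discs $|z-\rho|<|\Im\rho|^N$, $\rho\in X_1$, we have $|B_X|\ge|\Im z|^{CN}$, so $B_Y\neq0$. Applying Theorem \ref{match}(i) to the components of the union of these discs, we find that $X$ and $Y$ agree there up to $\CO(|\Im\rho|^\infty)$. Since $1-d(\rho,\rho')^2=4\Im\rho\Im\rho'/|\rho-\bar\rho'|^2$, this applies near any $\rho\in X$ such that
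$$
\sum_{\rho'\in X}\frac{\Im\rho\,\Im\rho'}{|\rho-\bar\rho'|^2}=\CO(1).
$$

Assume now $\mathcal P$, and shorten $J_0$ by $\CO(\tilde\mu)$. By \eqref{far} below, the argument applies to $X=\Gamma_\mu-i\mu^K$, with $K$ large, down to the depth $h^n\tilde\mu$. So $\Lambda$ has boundedly many points down to half this depth. The argument then applies to $\Lambda$ and to its small shifts, down to the depth $h^{2n}\tilde\mu$. With Theorem \ref{uniq}, this gives $(\star)$ and uniqueness up to $\CO(|\Im\rho|^\infty)$.

\subsection{A row of invisible points}

Let $\rho_j=h^n(j-i\ln^2h)$. For $\Im z\geq0$, the symmetric sum $\sum_{j\in\mathbb Z}(z-\rho_j)^{-1}$ equals
$$
\pi h^{-n}\cot\big(\pi(h^{-n}z+i\ln^2h)\big)=-i\pi h^{-n}+\CO(h^\infty),
$$
and the same holds after differentiation. If $C$ is large, the terms with $|j|>Ch^{-n}$ contribute $\CO(h^{-n})$ over $J$, with all derivatives. Hence the points $\rho_j$, $|j|\le Ch^{-n}$, can be added to any set of resonances. The depth in Theorem \ref{uniq}(i) therefore cannot be increased to $h^n\ln^2h$.

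\section{Preliminaries}\label{prel}

For $z,\rho\in\C_-$ we have $|z-\bar\rho|\le|z-\rho|+2\min(|\Im z|,|\Im\rho|)$. Consequently, when $\#X=\CO(h^{-n})$,
\begin{equation}\label{far}
|B_X(z)|\ge1/C\quad\text{if}\quad\min(|\Im z|,|\Im\rho|)=\CO(h^n)|z-\rho|\ \text{ for all }\rho\in X.
\end{equation}

\begin{lem}\label{phase}
Let $X,Y\subset\C_-$ be finite, let $\ell\le1$, and let $\CN$ be the complex $3\ell$-neighborhood of a bounded interval $I$. Suppose that $S_Y-S_X=g_1+g_2$ on $\CN\cap\R$, where $g_1$ is holomorphic and $\CO(1/\ell)$ on $\CN$, and $g_2^{(j)}=\CO(1/\ell)$ for all $j\ge0$. Then $X$ and $Y$ are equivalent on $I-i(0,\ell]$, with $u$ continuous up to $I$.
\end{lem}

\begin{proof}
On $\R$ we have $B_X'/B_X=2i\Im S_X$. Hence $B_Y=e^{i(\varphi_1+\varphi_2)}B_X$ on $\CN\cap\R$, with $\varphi_k$ real and $\varphi_k'=2\Im g_k$. The function $\varphi_1$ extends holomorphically to $\CN$, with $\Im\varphi_1=\CO(1)$. Let $\tilde\varphi_2(x-iy)$ be a Borel sum of $\sum_j\varphi_2^{(j)}(x)(-iy)^j/j!$. For $0\le y\le\ell$, we have $\Im\tilde\varphi_2=\CO(1)$ and $\db\tilde\varphi_2=\CO(y^\infty)$. We set $u=e^{i(\varphi_1+\tilde\varphi_2)}$.

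Fix $z=x-iy$, and let $T_N$ be the Taylor polynomial of degree $N$ of $\varphi_2$ at $x$. The function $B_Y-e^{i(\varphi_1+T_N)}B_X$ is holomorphic and $\CO_N(1)$ on the lower half-disc of center $x$ and radius $2y$. It is $\CO_N(y^N)$ on the diameter. By the two-constants theorem, it is $\CO_N(y^{\gamma N})$ at $z$, with an absolute constant $\gamma>0$. Since $\tilde\varphi_2(z)-T_N(z)=\CO_N(y^N)$, the lemma follows.
\end{proof}

The second lemma says that an approximate quotient of two Blaschke products is close to an exact one.

\begin{lem}\label{div}
Let $X,Y\subset\C_-$ be finite. Let $\Psi_0$ be continuous on $\overline{\C_-}$, of class $C^1$ in $\C_-$, and equal to $B_Y/B_X$ on $\R$ and outside a fixed disc. If $|\db\Psi_0|\le\varepsilon$ and $\varepsilon$ is small enough, there is a set $Z\subset\C_-$ such that
$$
\#Z=\#Y-\#X,\qquad |\Psi_0|\le C\varepsilon\ \text{ on }Z,\qquad |S_Y-S_X-S_Z|\le C\varepsilon/\Im z\ \text{ for }\Im z>0.
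$$
In particular $\#Y\geq\#X$. The constants depend only on the disc.
\end{lem}

\begin{proof}
The function $\Psi=\Psi_0-(\pi z)^{-1}*({\bf 1}_{\C_-}\db\Psi_0)$ is holomorphic in $\C_-$, continuous up to $\R$, and tends to $1$ at infinity. Moreover $|\Psi-\Psi_0|\le C\varepsilon$. Let $Z$ be its set of zeros. On $\R$ we have $\Psi B_X/B_Y=e^\gamma$, with $|\gamma|\le C\varepsilon$ and $\gamma(\pm\infty)=0$. The argument principle gives the value of $\#Z$. With the weight $(z-\zeta)^{-1}$ and an integration by parts, it also gives
$$
|S_Z+S_X-S_Y|(z)=\frac1{2\pi}\Big|\int_\R\frac{\gamma(\zeta)\,d\zeta}{(z-\zeta)^2}\Big|\le\frac{C\varepsilon}{\Im z}.\qedhere
$$
\end{proof}

\section{The analytic distortion}\label{dist}

Let $\sigma^\mu$ be defined as $\sigma$, with $P^\mu$ in place of $P$. The resolvent identity gives
\begin{equation}\label{upper}
|\sigma^\mu(z)-\sigma(z)|\le Ch^{-n}\|V^\mu-V\|_\infty(\Im z)^{-3},\qquad\Im z>0.
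\end{equation}

\begin{prop}\label{trace}
Uniformly for $h\le1$ and $\mu$ small, we have $\#\Gamma_\mu=\CO(h^{-n})$. The function $G_\mu=\sigma^\mu-S_{\Gamma_\mu}$ extends holomorphically to the $c\mu$-neighborhood of $I+i[0,1]$, where it is $\CO(h^{-n}/\mu)$.
\end{prop}

\begin{proof}
\emph{An energy inequality.} Fix a smooth function $a$ with $0\le a\le1$, $a=0$ on $[0,2]$ and $a=1$ on $[3,\infty)$. For complex $|\theta|\le\mu$, a subscript $\theta$ denotes distortion by $x\mapsto x+i\theta a(|x|)x$. Then
$$
P^\mu_\theta=-(1+i\theta)^{-2}h^2\Delta+V^\mu+\theta\sum_{|\alpha|\le2}q_\alpha(hD)^\alpha,\qquad q_\alpha=\CO(\la x\ra^{-\tilde\nu}).
$$
Also $H_\theta H^{-1}=1+\CO(\theta)$, holomorphically in $\theta$. Hence $W_\theta=H_\theta^{-n-1}$ is holomorphic in trace norm, with $\|W_\theta\|_{\tr}=\CO(h^{-n})$ by H\"older's inequality, and $H(W_\theta-W)=\CO(\theta)$.

Write $\|u\|_2=\|(1-h^2\Delta)u\|$. By the spectral theorem, $\|H^{-1}u\|^2\le\varepsilon\|u\|^2+C_\varepsilon\la Wu,u\ra$ for all $\varepsilon>0$. For $\chi\in C_0^\infty$, we have $|\la\chi u,u\ra|\le\|H\chi u\|\|H^{-1}u\|\le C_\chi\|u\|_2\|H^{-1}u\|$. It follows that
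$$
\big(\|\la x\ra^{-\tilde\nu}u\|+\|H^{-1}u\|\big)\|u\|_2\le\varepsilon\|u\|_2^2+C_\varepsilon\la Wu,u\ra.
$$
Since $\Im(1+i\theta)^{-1}<0$ for $\theta>0$, we obtain, for $0<\theta\le\mu$, $0\le s\le1$ and all $\varepsilon>0$,
\begin{equation}\label{energy}
\Im\big[(1+i\theta)\la(P^\mu_\theta-isW_\theta)u,u\ra\big]\le\varepsilon\theta\|u\|_2^2+(C_\varepsilon\theta-s)\la Wu,u\ra.
\end{equation}

\emph{The number of resonances.} Take $\theta=\mu$. Let $e_1,\dots,e_p$ be an orthonormal basis of the sum of the generalized eigenspaces associated with $\Gamma_\mu$. Let $M$ be the restriction of $P^\mu_\mu$ to this space, and let $\Sigma=\sum\|e_j\|_2^2$. As $P^\mu$ is self-adjoint, $\|M-M^*\|_{HS}^2\le C\mu^2\Sigma$. Therefore
$$
\|M\|_{HS}^2=\Re\tr M^2+\tfrac12\|M-M^*\|_{HS}^2\le Cp+C\mu^2\Sigma.
$$
By ellipticity $\Sigma\le Cp+C\|M\|_{HS}^2$, so $\Sigma\le Cp$ for $\mu$ small. Summing \eqref{energy} over the $e_j$, with $s=0$, gives $18c\mu p\le C\varepsilon\mu p+C_\varepsilon\mu\tr W$. Thus $p=\CO(h^{-n})$.

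\emph{Continuation.} Let $L=P^\mu_\theta-isW_\theta-z$, with $z\in J+i[-10c\theta,3]$. Then $\Im[(1+i\theta)z]\ge10c\theta$ and $\|u\|_2\le C(\|Lu\|+\|u\|)$. Fixing $\varepsilon$ small in \eqref{energy}, we find $C_0\geq1$ such that
$$
9c\theta\|u\|^2\le2\|Lu\|\|u\|+c\theta\|Lu\|^2
$$
whenever $s\ge C_0\theta$ or $\Im z\ge C_0\theta$. For $\Im z\geq2$, a Neumann series shows that $L$ is invertible, for all complex $|\theta|\le\mu$. By the method of continuity,
\begin{equation}\label{ref}
\|L^{-1}\|\le C/\theta\qquad\text{if }s\ge C_0\theta\text{ or }\Im z\ge C_0\theta.
\end{equation}
Set $s_0=C_0\mu$ and, for $\Im z>0$,
$$
D(z)=\det\big(1+is_0W(P^\mu-is_0W-z)^{-1}\big),\qquad \tau^\mu_s(z)=\tr\big(W(P^\mu-isW-z)^{-2}\big).
$$
Differentiating in $z$ and in $s$, we find
\begin{equation}\label{split}
\sigma^\mu=\frac{D'}D+i\int_{s_0}^1\tau^\mu_s\,ds.
\end{equation}
For $\Im z\ge2$, the distorted versions of $D$ and $\tau_s^\mu$ are holomorphic in $\theta$. They are constant for imaginary $\theta$, when the distortion is a real change of variables, so they do not depend on $\theta$. By \eqref{ref} with $\theta=\mu$, the functions $D$ and $\tau^\mu_s$, $s\geq s_0$, thus extend holomorphically to $J+i(-10c\mu,3)$, where
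$$
|D|\le e^{Ch^{-n}},\qquad|\tau^\mu_s|\le Ch^{-n}\mu^{-2}.
$$
The zeros of $D$ are the resonances, with their multiplicities. For $\Im z\ge C_0\mu$, we also have $|1/D|=|\det(1-is_0W_\mu(P^\mu_\mu-z)^{-1})|\le e^{Ch^{-n}}$.

\emph{The remainder.} Let $z$ be in the neighborhood of the statement. Jensen's formula and the Borel--Carath\'eodory inequality, applied in rectangles of size comparable to $\mu$, give
$$
\frac{D'(z)}{D(z)}-\sum_{|\rho-z|\le c\mu}\frac1{z-\rho}=\CO(h^{-n}/\mu).
$$
The other points of $\Gamma_\mu$ contribute $\CO(h^{-n}/\mu)$ to $S_{\Gamma_\mu}(z)$.

To bound the integral in \eqref{split}, let $\mu'=\min(s/C_0,\sqrt\mu)\ge\mu$. By \eqref{ref} for $P^{\mu'}$ with $\theta=\mu'$, we have $|\tau_s^{\mu'}|\le Ch^{-n}\mu'^{-2}$ on $J+i(-10c\mu,3)$. The function $h^n(\tau_s^\mu-\tau_s^{\mu'})$ is $\CO(\mu^{-2})$ there. By the resolvent identity, it is $\CO(\mu^\infty)$ for $\Im z\ge c\mu$. By the three circles theorem, it is $\CO(\mu^\infty)$ in our neighborhood. Hence $|\tau^\mu_s|\le Ch^{-n}(s^{-2}+\mu^{-1})$, and the integral is $\CO(h^{-n}/\mu)$.
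\end{proof}

\section{Proof of Theorem \ref{exist} -- The set of resonances}\label{pf1}

Without $\mathcal P$, there may be no contour separating the narrow resonances from the wider ones on which the resolvent is polynomially bounded. We use Lemma \ref{div} in place of such a contour.

Choose $J'\Supset J$, and apply Proposition \ref{trace} to a pair of intervals containing $\bar{J'}$. Let $\CN(r)$ be the complex $r$-neighborhood of $J'$. By a diagonal argument, choose $\mu_0=h^{o(1)}\to0$ such that $\|V^{\mu_0}-V\|_\infty=\CO(h^\infty)$. Set $\beta=h^{n+1}$ and $\mu_k=\beta^{2k}$ for $k\ge1$. For $k\ge0$, let
$$
Z_k=\Gamma_{\mu_k}\cap\CN(\mu_{k+1}),\qquad g_k=\sigma^{\mu_k}-S_{Z_k}.
$$
Then $g_k$ is holomorphic and $\CO(h^{-n}/\mu_{k+1})$ on $\CN(\mu_{k+1}/2)$. All the estimates below are uniform in $k$.

\subsection{From one scale to the next}

Fix $k$, and set $\eta=\mu_{k+1}$, $\ell=\beta\eta$ and $t=\beta^3\eta$. A tilde denotes translation of a set by $-it$. By \eqref{upper}, $\sigma^{\mu_{k+1}}-\sigma^{\mu_k}=\CO(\eta^\infty)$ for $\Im z\ge t/2$. Since
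$$
S_{\Gamma_\eta}-S_{Z_k}=(g_k-G_\eta)+(\sigma^{\mu_{k+1}}-\sigma^{\mu_k}),
$$
Lemma \ref{phase} applies to $\tilde\Gamma_\eta$ and $\tilde Z_k$. It gives $u$ such that, on $\CN(\ell)\cap\C_-$, $\db u$ and $B_{\tilde Z_k}-uB_{\tilde\Gamma_\eta}$ are $\CO(\eta^\infty)$. The latter vanishes on the real axis.

Take $\chi\in C_0^\infty(\CN(\ell))$, equal to $1$ on $\CN(\ell/2)$, with $\nabla\chi=\CO(1/\ell)$. Define
$$
\Psi_0=(1-\chi)\frac{B_{\tilde Z_k}}{B_{\tilde Z_{k+1}}}+\chi\,u\,B_{\tilde\Gamma_\eta\setminus\tilde Z_{k+1}}.
$$
Since $\tilde Z_{k+1}\subset\CN(2\beta\ell)$, this function has no poles. By \eqref{far}, $|B_{\tilde Z_{k+1}}|\ge1/C$ on the support of $\nabla\chi$. Hence $\db\Psi_0=\CO(\eta^\infty)$, and $\Psi_0=B_{\tilde Z_k}/B_{\tilde Z_{k+1}}$ on $\R$. The points of $\Gamma_\eta\setminus Z_{k+1}$ lie outside $\CN(t/\beta)$, so \eqref{far} also gives $|\Psi_0|\ge1/C$ on $\CN(10t)\cap\C_-$.

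Lemma \ref{div} now provides a set $\tilde X_k\subset\C_-$. Its translate $X_k\subset\{\Im z<t\}$ avoids $\CN(9t)$, and
$$
\#X_k=\#Z_k-\#Z_{k+1},\qquad S_{Z_k}-S_{Z_{k+1}}-S_{X_k}=\CO(\eta^\infty)\quad\text{for }\Im z\ge2t.
$$
Consider
$$
r_k=g_{k+1}-g_k-S_{X_k}=\sigma^{\mu_{k+1}}-\sigma^{\mu_k}+S_{Z_k}-S_{Z_{k+1}}-S_{X_k}.
$$
By the first expression, $r_k$ is holomorphic and $\CO(h^{-n}/t)$ on $\CN(8t)$. By the second, it is $\CO(\eta^\infty)$ for $\Im z\ge2t$. We apply the three circles theorem with center $x+3it$, $x\in J'$, and radii $t$, $4t$, $5t$. With Cauchy's inequalities, this gives
\begin{equation}\label{rk}
\partial_z^jr_k=\CO(\mu_{k+1}^\infty)\quad\text{on }J'+i[0,1],\qquad j\ge0.
\end{equation}

\subsection{Passing to the limit}

The sequence $\#Z_k$ is nonincreasing, so $X_k$ is empty for $k$ large. A subsequence of $(Z_k)$ converges to a finite set $Z_\infty\subset\R$. Let
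$$
\Lambda_0=(\Gamma_{\mu_0}\setminus Z_0)\cup Z_\infty\cup\bigcup_kX_k.
$$
Then $\#\Lambda_0=\#\Gamma_{\mu_0}=\CO(h^{-n})$. Summing the $r_k$, and using that $\sigma^{\mu_k}\to\sigma$ for $\Im z>0$, we get
$$
\sigma-S_{\Lambda_0}=G_{\mu_0}+\sum_{k\ge0}r_k\qquad\text{on }J'+i(0,1).
$$
By \eqref{rk} and Proposition \ref{trace}, the $j$-th derivative of the right-hand side is $\CO(h^{-n}\mu_0^{-j-1})=\CO(h^{-n-\varepsilon})$. The points of $\Lambda_0$ with positive imaginary part have their real part outside $J'$. Deleting them changes $S_{\Lambda_0}$ over $J$ by $\CO(h^{-n})$, with all derivatives. What remains is a set of resonances over $J$.\qed

\section{Proof of Theorem \ref{uniq}}\label{pf2}

The function $S_{\Lambda'}-S_\Lambda$ has all its derivatives $\CO(h^{-n-\delta})$ on $J+i(0,1)$. In particular it has no pole on $J$, so the real points in $J$ agree. Real points outside $J$ contribute $\CO(h^{-n})$ near $\bar I$, with all derivatives. Part (i) follows from Lemma \ref{phase}, with $g_1=0$ and $\ell=h^{n+\delta}$.

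For (ii), let $t=\mu^K$ and $\ell=h^n\mu$. At the points $\lambda+it$, write
$$
S_{\Gamma_\mu}-S_\Lambda=-G_\mu+\big[(\sigma^\mu-\sigma)+(\sigma-S_\Lambda)\big].
$$
By Proposition \ref{trace}, used with a slightly larger $I$, the first term can serve as $g_1$ in Lemma \ref{phase}. By \eqref{upper} and Definition \ref{def}, all the derivatives of the bracket are $\CO(h^{-n-\delta})=\CO(1/\ell)$. So it can serve as $g_2$.\qed

\section{Proof of Theorem \ref{match}}\label{pf3}

In (i), we have $|B_Y/(uB_X)-1|<1/2$ on $\partial U$. Since $u$ has a continuous logarithm on $\Omega$, the argument principle gives the result.

For (ii), we use the hyperbolic distance $\varrho=\ln\frac{1+d}{1-d}$. It satisfies
\begin{equation}\label{hyp}
|z-z'|\le(e^{\varrho(z,z')}-1)\min(|\Im z|,|\Im z'|).
\end{equation}
Let $L=N(n+\delta)/\delta$. For $z\in\Omega$, write $y=|\Im z|$. We say that a point $\rho$ is \emph{near} $z$ if $e^{\varrho(z,\rho)}<h^{-n}$, and we let $k(z)$ be the number of points of $X\cup Y$ near $z$. We say that $z$ is \emph{attached} to $\rho$ if $\rho$ is near $z$ and $d(z,\rho)\le y^{L/k(z)}$.

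Each point which is not near $z$ gives a factor at least $1-2h^n$ in a Blaschke product at $z$. Together, these points give a factor at least $1/C\ge y$. Hence, for any subset $A$ of $X$ or of $Y$,
\begin{equation}\label{att}
|B_A(z)|\le y^{L+1}\quad\Longrightarrow\quad z\text{ is attached to a point of }A.
\end{equation}

We join $\rho\in X$ to $\rho'\in Y$ when some $z\in\Omega$ is attached to both. In that case \eqref{hyp} gives $k(z)\le m(\rho)$ and
$$
y\le\min(h^\delta,h^{-n}|\Im\rho|)\le|\Im\rho|^{\delta/(n+\delta)}.
$$
So $d(z,\rho)$ and $d(z,\rho')$ are at most $\kappa$. Therefore $e^{\varrho(\rho,\rho')}$ is at most $(\frac{1+\kappa}{1-\kappa})^2$, and also at most $h^{-2n}$. By \eqref{hyp}, the pair $(\rho,\rho')$ satisfies \eqref{bij}. It remains to find a matching in this bipartite graph.

Let $A$ be a subset of $X\cap(I_0-i(0,h^n\ell])$. Let $A'\subset Y$ be the set of its neighbors, and let $A''=Y\setminus A'$. By \eqref{att} and \eqref{hyp}, the set $E=\{z\in\Omega:|B_A|\le y^{L+1}\}$ is compact in the interior of $\Omega$. No point of $E$ is attached to a point of $A''$, so $|B_{A''}|>y^{L+1}$ on $E$.

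Fix a smooth function $\psi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\chi=\psi(y^{-L-1}|B_A|)$ on $\Omega$, and $\chi=0$ elsewhere. Since $|B_A'|\le1/y$, we have $\nabla\chi=\CO(y^{-L-2})$. The function
$$
\Psi_0=(1-\chi)\frac{B_{A'}}{B_A}+\chi\,u\,\frac{B_{X\setminus A}}{B_{A''}}
$$
is smooth on $\overline{\C_-}$ and equals $B_{A'}/B_A$ outside $E$. Uniformly in $A$,
$$
\db\Psi_0=\db\chi\,\frac{uB_X-B_Y}{B_AB_{A''}}+\chi\,\db u\,\frac{B_{X\setminus A}}{B_{A''}}=\CO(y^\infty)=\CO(h^\infty).
$$
Lemma \ref{div} gives $\#A'\ge\#A$. By Hall's marriage theorem, some matching covers the points of $X$ in $I_0-i(0,h^n\ell]$. Replacing $u$ by $1/u$, we get a matching which covers the points of $Y$ in this region. By the Mendelsohn--Dulmage theorem \cite{MD}, if two sets of vertices on opposite sides of a bipartite graph can each be covered by a matching, then one matching covers both. This is the bijection $b$.\qed

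\section{Unstable resonances}\label{pf4}

We prove Theorem \ref{counter}. The potential contains a sequence of chains of shallow wells, the $j$-th chain being tuned to $h=h_j$. In this section, the constants $C$ in the powers $h^{\pm C}$ are absolute, and we use freely that $m\le1/h$.

\subsection{The potential}

Let $V_0\in C_0^\infty((-1,1))$ be even, equal to $1$ on $[-1/2,1/2]$, and nonincreasing on $\R_+$. Let $\phi$ be smooth and nonincreasing, with $\phi=10$ on $\R_-$ and $\phi=0$ on $[1,\infty)$. We construct $V=V_0+\sum_{j\geq1}U_j$ by induction, choosing $h=h_j$ small once $U_1,\dots,U_{j-1}$ are known. Set
$$
T=m^3\ln^2h,\qquad E=h^2T^4,\qquad s=T^2\big(|x|-\tfrac12+2^{-j-1}\big),\qquad U_j=E\,(\phi+\chi q)(s).
$$
Here $0\le\chi\le1$ is supported in $[-T,0]$, equals $1$ on $[-T+1,-1]$, and has uniformly bounded derivatives. The function $q$ will be given by Lemma \ref{sol}, so that $-9\le q\le0$ and $q^{(i)}=\CO(m)$. Thus $U_j\ge0$. Since $T=h^{-o(1)}$, we can require $\|U_j\|_{C^j}\le h_j\le2^{-j}$, and then $V$ is smooth. For $h$ small, the earlier terms are supported in $s<-T$, and $V_0=1$ for $s\le1$.

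We ignore the later terms for now, and put $z=1+E(10-k^2)$ with $k$ close to $1$. Then $\Im z<0$ corresponds to $\Im k>0$. On $x\ge0$, the equation $Pv=zv$ reads
\begin{equation}\label{ode}
v''=(k^2+U_-+\chi q+U_+)v,
\end{equation}
in the variable $s$. Here $U_-\ge0$ is supported in $s<-T$. The function $U_+=\phi-10+(V_0-1)/E$ is nonincreasing, vanishes for $s\le0$, and lies in $[-h^{-2},-10]$ for $s\ge1$.

To a nonzero solution $v$ we associate $F[v]\in\C\cup\{\infty\}$, such that $v$ has at $s=0$ the Cauchy data of a multiple of $e^{ks}+F[v]e^{-ks}$. Let $v_+$ be the solution equal to $e^{i\sqrt z(x-1)/h}$ for $x\ge1$, and let $\omega(k)=F[v_+]$. Let $v_e$ and $v_o$ be the even and odd solutions. The resonances are given, with multiplicity, by the equations $F[v_e]=\omega(k)$ and $F[v_o]=\omega(k)$.

For $k=1$ and $s\geq1$, the function $p^2=-1-U_+\in[1,h^{-2}]$ is nondecreasing, and
$$
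0\le\big(\ln(|v'|^2+p^2|v|^2)\big)'\le(\ln p^2)'.
$$
Hence the transfer matrices between points of $\{s\ge0,\ x\le1\}$ are $\CO(h^{-2})$. By Gronwall's lemma, this persists for $|k-1|\le h^3$. For $k=1$, the flux $\Im(\bar v_+v_+')$ is constant and at least $1$. With $\omega=\omega(1)$, we deduce
$$
|\omega|\le h^{-C},\qquad\Im\omega\le-h^C,\qquad\omega(k)=\omega+\CO(h^{-C}|k-1|)\ \text{ for }|k-1|\le h^C.
$$
The M\"obius map $\CM(\zeta)=(1-\zeta/\omega)/(1-\zeta/\bar\omega)$ therefore sends $\C_-$ onto the unit disc. It is bi-Lipschitz for the chordal metric, with constant $h^{-C}$.

\subsection{Tuning the wells}

Let $r=h^{K_0-2}$, where $K_0$ is large compared with the constants $C$. Let $\tau=h^K/(2E)\le r^2$, and
$$
\CD=\{|k-1|\le r,\ \Im k\ge0\},\qquad w=\frac{k-1-i\tau}{k-1+i\tau}.
$$
The point $k=1+i\tau$ corresponds to a point $z=\rho$ with $\Im\rho=-h^K$.

For $\alpha\in\C^m$ with $\sum|\alpha_l|\le1/4$, set $\pi_\alpha(w)=w^m+\sum_{l<m}\alpha_lw^l$. Its roots lie in the unit disc. Let $B_\alpha$ be the Blaschke product in $w$ with these zeros, normalized by $B_\alpha=1$ at $w=1$. It is a constant multiple of $\pi_\alpha(w)/(1+\sum\bar\alpha_lw^{m-l})$, whence $m/3\le|dB_\alpha/dw|\le5m/3$ on $|w|=1$.

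The rational function $F_\alpha=\CM^{-1}(B_\alpha)$ of $k$ has degree $m$. It is real on $\R$, maps the upper half-plane to $\C_-$, and vanishes at infinity. Thus
$$
F_\alpha(k)=\sum_{l=1}^m\frac{c_l}{k-k_l},\qquad c_l>0,\qquad k_1<\dots<k_m,
$$
and these data depend continuously on $\alpha$. The $k_l$ are the solutions of $B_\alpha=\bar\omega/\omega$, and $c_l=2|\Im\omega|/|\partial_kB_\alpha(k_l)|$. We have $|\bar\omega/\omega-1|\ge h^C$, $|w-1|=2\tau/|k-1+i\tau|$ and $|\partial_kw|=2\tau/|k-1+i\tau|^2$. It follows that
\begin{equation}\label{data}
|k_l-1|\le\tau h^{-C},\qquad k_{l+1}-k_l\ge\tau h^C,\qquad\tau h^C\le c_l\le\tau h^{-C}.
\end{equation}

Take $q$ and $f$ from Lemma \ref{sol}, with these data. Let $v_-$ be the solution of \eqref{ode} which equals $f\prod(k-k_l)$ on $[-T+1,-1]$. By Lemma \ref{sol}(iii), $F[v_-]$ is within $\tau h^{-C}$ of $F_\alpha$ in the chordal metric. Hence
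$$
R_\alpha(k):=\CM(F[v_-])-\CM(\omega(k))=B_\alpha+\CO(rh^{-C})
$$
on $\CD$, and $R_\alpha$ is holomorphic there.

Outside the interior of $\CD$, in the closed upper half-plane, we have $|B_\alpha|=1+\CO(mr)$. By Rouch\'e's theorem, $R_\alpha$ has exactly $m$ zeros in $\CD$. Let $\pi_{\alpha'}$ be the monic polynomial in $w$ with these zeros. It depends continuously on $\alpha$. For $|\zeta|=1+1/m$, the argument principle gives
$$
\ln\frac{\pi_{\alpha'}(\zeta)}{\pi_\alpha(\zeta)}=\frac1{2\pi i}\oint_{w(\partial\CD)}\frac{\ln(R_\alpha/B_\alpha)}{\zeta-w}\,dw=\CO(rh^{-C}).
$$
On this circle $\pi_\alpha=\CO(1)$, so Cauchy's inequalities give $\sum|\alpha_l-\alpha_l'|\le1/4$. By Brouwer's theorem, the map $\alpha\mapsto\alpha-\alpha'$ has a fixed point, and there $\alpha'=0$. We fix this value of $\alpha$, which determines $U_j$. The maximum principle, applied to $R_\alpha/w^m$ and to its inverse, gives
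\begin{equation}\label{tuned}
\tfrac12|w|^m\le|R_\alpha|\le2|w|^m\qquad\text{on }\CD.
\end{equation}

\subsection{The resonances of $P$}

Let $T_0$ be as in Lemma \ref{sol}(ii), so that $T_0=o(T)$. For $k\in\CD$ and $s\le-T_0$, each of the functions $v=v_e$, $v_o$, $f\prod(k-k_l)$ satisfies
$$
(\Re\bar vv')'\ge\tfrac12(|v|^2+|v'|^2)\ge\Re\bar vv'.
$$
The quantity $\Re\bar vv'$ vanishes at $x=0$ for the first two, and at $s=-\infty$ for the third. It is therefore nonnegative, and $|v|^2+|v'|^2$ grows by a factor at least $e^{T-T_0}/C$ between $s=-T+1$ and $s=-T_0$.

On this interval the three functions solve the same equation, so their Wronskians are constant. Hence the lines spanned by their Cauchy data at $-T_0$ are at distance $\CO(e^{T_0-T})$. The transfer from $-T_0$ to $0$ multiplies distances by at most $e^{CT_0}$. We obtain
\begin{equation}\label{true}
\CM(F[v])-\CM(\omega(k))=R_\alpha+\CO(e^{-T/3})\quad\text{on }\CD,\qquad v=v_e,v_o.
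\end{equation}
By continuity, \eqref{true} remains true when the later terms $U_i$ are added, provided that $h_{j+1},h_{j+2},\dots$ decrease fast enough.

By \eqref{tuned} and Rouch\'e's theorem, each of the two functions \eqref{true} has $m$ zeros in $\CD$. They satisfy $|w|^m=\CO(e^{-T/3})$, so $w=\CO(h^\infty)$. The image of $\CD$ contains the part of the disc $|z-\rho|\le h^{K_0}$ in $\overline{\C_-}$. This proves (i).

\subsection{The resonances of $P^\mu$}

Let $v$ be the multiple of $v_+$ whose Cauchy data at $s=0$ have norm $1$. For $k=1$, it solves on $[0,1]$ an equation independent of $h$. Fix a nonzero $\vartheta_0\geq0$ in $C_0^\infty((0,1))$. By compactness, $\int\vartheta_0|v|^4\ge1/C$. So one of the real functions $\vartheta=\vartheta_0\Re v^2$ and $\vartheta=\vartheta_0\Im v^2$ satisfies $|\int\vartheta v^2|\ge1/C$. With this $\vartheta$ fixed, the lower bound persists for $k\in\CD$.

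Let $\varepsilon=h^{KN}$, and set
$$
V^\mu=V+E\varepsilon\vartheta(s)\qquad\text{for }h_j^K\le\mu<h_{j-1}^K.
$$
Since $N\to\infty$, the added term is $\CO(h_j^\infty)=\CO(\mu^\infty)$ in $C^\infty$. So $V^\mu$ is an approximating family. We require $h_j\le h_{j-1}^{jK}$, so that this range of $\mu$ contains $[h_j^K,h_j^\delta]$ for $j$ large.

The perturbation does not change $F[v_e]$ or $F[v_o]$. At $s=0$, the Wronskian of $v$ with the perturbed outgoing solution is $-\varepsilon\int\vartheta v^2+\CO(\varepsilon^2)$. Hence $\CM(\omega(k))$ changes by a holomorphic function whose modulus lies between $\varepsilon h^C$ and $\varepsilon h^{-C}$ on $\CD$. As $N\le m$, we have $e^{-T/3}\ll\varepsilon h^C$. By \eqref{tuned}, \eqref{true} and Rouch\'e's theorem, there are again $2m$ resonances, and they satisfy
$$
|w|^m=h^{KN+\CO(1)}.
$$
Finally $d(z,\rho)=|w|(1+\CO(\tau))$. This gives the formula in (ii). It also gives $|z-\rho|\le Cmh^K$, so these resonances lie in the disc of the statement.\qed

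\appendix
\section{Appendix: reflectionless potentials}

Let $k_1,\dots,k_m\in[0.95,1.05]$ be distinct, and let $c_l>0$. Let $e(s)$ be the column vector with entries $e_l=\sqrt{c_l}\,e^{-k_ls}$. Define
$$
A(s)=\int_s^\infty e\,e^t,\qquad\psi=(1+A)^{-1}e,\qquad q=-2(\ln\det(1+A))'',\qquad f=e^{ks}\Big(1+\sum_l\frac{e_l\psi_l}{k-k_l}\Big).
$$
By the classical formulas of Kay and Moses \cite{KM}, $f''=(k^2+q)f$.

\begin{lem}\label{sol}
\begin{itemize}
\item[(i)] We have $-9\le q\le0$ and $|q^{(i)}|\le C_im$. For $\Re k>0$, $f$ and $f'$ tend to $0$ at $-\infty$.
\item[(ii)] Under \eqref{data}, $|q|\le1/4$ for $s\le-T_0$, where $T_0=\CO(m^2|\ln h|)$.
\item[(iii)] Under \eqref{data}, for $|k-1|\le1/2$ and with $F=\sum c_l/(k-k_l)$, we have on $[-1,0]$
$$
q=\CO(\tau h^{-C}),\qquad f=e^{ks}+Fe^{-ks}+\CO(\tau h^{-C})(1+|F|),
$$
the second estimate holding in the $C^1$ norm.
\end{itemize}
\end{lem}

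\begin{proof}
Let $D=\operatorname{diag}(k_l)$ and $Q=(1+A)^{-1}$, so that $0<Q<1$. From $-A'=ee^t=DA+AD$, we get
$$
Q'=\psi\psi^t=QD(1-Q)+(1-Q)DQ,\qquad q=-4\tr(DQ')=-4\psi^tD\psi.
$$
By the first relation, each derivative of $Q$ is bounded in norm independently of $m$. This bounds $q^{(i)}$. Since $|\psi|^2=\|Q'\|$, we also have
$$
0\le-q\le9\|Q\|\|1-Q\|\le9\min(1,\|A\|,\|A^{-1}\|).
$$
Next, $A(s)=e^{-Ds}A(0)e^{-Ds}$. So $e^{-Ds}\psi=(e^{2Ds}+A(0))^{-1}e(0)$ is bounded at $-\infty$, together with its derivative. This proves (i).

Under \eqref{data}, $\|A(0)\|\le1$, and Cauchy's determinant formula gives
$$
\det A(0)=\prod_l\frac{c_l}{2k_l}\prod_{l<l'}\Big(\frac{k_l-k_{l'}}{k_l+k_{l'}}\Big)^2\ge\tau^{Cm^2}.
$$
Hence $\|A(s)^{-1}\|\le e^s\tau^{-Cm^2}$ for $s\le0$, which proves (ii).

On $[-1,0]$, both $\|A\|$ and $|e|^2$ are $\CO(\tau h^{-C})$. This gives the bound on $q$, and $e_l\psi_l=c_le^{-2k_ls}+\CO(\tau^2h^{-C})$ in $C^1$. Therefore, in $C^1$,
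$$
f=e^{ks}+Fe^{-ks}+\CO(\tau h^{-C})\Big(1+\sum_l\frac{c_l}{|k-k_l|}\Big).
$$
At most one $k_l$ lies within $\tau h^C/3$ of $k$. So the last sum is at most $|F|+h^{-C}$, and (iii) follows.
\end{proof}

\end{document}
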